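# A Lee–Yang Theorem for the Trap-Driven Droplet–Soliton Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the quasi-one-dimensional cubic-quartic Gross–Pitaevskii equation suggests that tightening a harmonic trap changes a quantum droplet through a crossover, without a phase transition. We prove a stronger statement. For every atom number, every attractive mean-field coupling and every repulsive beyond-mean-field coupling, the ground-state energy, chemical potential, peak density and size are holomorphic in the trap strength $K$ on the complex plane cut along the negative axis. The energy has the Lee–Yang form $E(K)=E(0)+\int\ln(1+K/\lambda)\,d\sigma(\lambda)$ with a positive measure $\sigma$. The underlying bounds are independent of the atom number and the couplings, so they exclude transitions of every order in the thermodynamic limit as well. They also give the crossover a universal minimum width: a tenfold change in the response exponent of the size or peak density requires at least a decade in $K$.

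## I. INTRODUCTION

A change of state can take place in two ways. At a phase transition, the energy or one of its derivatives becomes singular. At a crossover, the properties of the system may change greatly while all such functions remain analytic. Finite systems make the two hard to tell apart, since a smooth curve can sharpen into a singular one as the particle number grows. Yang and Lee resolved this difficulty by making the control parameter complex [1]. A transition is excluded when the singularities stay away from the physical axis uniformly in the size of the system.

Ultracold quantum droplets raise this question directly. They are bound by mean-field attraction and stabilized by the repulsive Lee–Huang–Yang (LHY) correction [2], and they have been observed in dipolar gases and Bose mixtures [3]. In a waveguide, droplets can be connected to bright solitons either smoothly or through a bistable region [4].

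Debnath, Khan and Basu [5] studied the effect of a longitudinal trap of strength $K$ in the quasi-one-dimensional (Q1D) cubic-quartic model. They computed the ground state for three coupling ratios and found that its flat top gives way to a peaked profile. Since the chemical potential and its first derivative showed no abrupt change, they identified a crossover. They also reported an energy plateau, which they interpreted as droplet–soliton coexistence.

Later studies have examined trapped branches and collective modes in the strictly one-dimensional model [6], the crossover in dipolar gases [7], and numerical phase diagrams of the extended Gross–Pitaevskii equation [8]. Rigorous results for related equations include uniqueness and stability without a trap or with a point potential [9], and the Thomas–Fermi limit in a trap [10]. Uniqueness and smoothness at fixed atom number, however, leave open the possibility of a transition at large atom number.

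Here we exclude that possibility by showing that every singularity in $K$ lies on the negative half-axis. The closest precedent known to us concerns a linear equation. Loeffel, Martin, Simon and Wightman proved cut-plane analyticity and a Stieltjes representation for the anharmonic oscillator [11]. We know of no corresponding theorem for a trapped nonlinear Schrödinger ground state. Our main step is a maximum principle that bounds the modulus and the argument of a complex density together.

Section II rewrites the model in a mass coordinate. Section III constructs the ground state at complex $K$ and proves the main theorems. Section IV applies them to the crossover, and Sec. V concludes.

## II. THEORETICAL MODEL

We use the dimensionless Q1D equation of Ref. [5],

$$
i\partial_t\phi=\Big[-\tfrac12\partial_x^2+\tfrac12Kx^2+G_1|\phi|^2+G_2|\phi|^3\Big]\phi, \tag{1}
$$

with $K>0$ and $G_1\le0\le G_2$. The ground-state energy $E$ is the minimum of

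$$
\int_{\mathbb R}\Big[\tfrac12|\psi'|^2+\tfrac12Kx^2|\psi|^2+\tfrac12G_1|\psi|^4+\tfrac25G_2|\psi|^5\Big]dx \tag{2}
$$

subject to $\int|\psi|^2dx=N$. The chemical potential $\mu$ is the Lagrange multiplier.

The inequality $\int|\psi|^4\le N^{3/2}\|\psi'\|_2$ bounds (2) from below uniformly in $K\geq0$. For $K>0$ the trap supplies compactness, so a minimizer exists. Up to a constant phase it is strictly positive. Its center of mass is at the origin, since a translation would otherwise lower the energy. We write $\ell^2=N^{-1}\int x^2\psi^2dx$ for its mean square size and $n_0$ for its peak density.

We now label each point by the fraction of atoms to its left,

$$
m(x)=\frac1N\int_{-\infty}^x\psi^2dy,\qquad n(m(x))=\frac{\psi(x)^2}{N}. \tag{3}
$$

The function $n$ is the density-quantile function of statistics [12]. Mass coordinates and the convexity they reveal are established tools [13], and we claim no novelty for this reduction.

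We have $dx/dm=1/n$. For a uniform variable $U$ on $(0,1)$, the indicators of $U>m$ and $U>m'$ have covariance $\Gamma(m,m')=\min(m,m')-mm'$. The variance of the density is therefore

$$
\ell^2=W[n]\equiv\int_0^1\!\!\int_0^1\frac{\Gamma(m,m')}{n(m)n(m')}\,dm\,dm'. \tag{4}
$$

Also $\int\psi'^2dx=(N/4)\int n'^2dm$. Thus (2) equals $NF[n]/4$, where

$$
F[n]=\int_0^1\Big[\tfrac12n'^2-an+\tfrac23bn^{3/2}\Big]dm+\frac\kappa2W[n], \tag{5}
$$

$$
a=-2G_1N,\qquad b=\tfrac{12}5G_2N^{3/2},\qquad\kappa=4K .
$$

Consider $F$ on all nonnegative $n\in H_0^1(0,1)$, allowing the value $+\infty$. Each such function is approximated in energy by $n+\varepsilon m(1-m)$. This positive function gives a centered trial state for (2) through $dx/dm=1/n$, extended by zero if its support is bounded. Hence the ground state minimizes $F$.

The function $1/(uv)$ is convex for $u,v>0$, so $F$ is strictly convex and the ground state is unique. Symmetric rearrangement then shows that it is even and decreasing in $|x|$. In particular, $n_0=Nn(1/2)$.

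Put $I_s=\int_0^1n^sdm$. Stationarity of $F$ under $n\to tn$ gives $\int n'^2=aI_1-bI_{3/2}+\kappa\ell^2$. Consequently

$$
\begin{aligned}
E/N&=K\ell^2+\tfrac14G_1NI_1+\tfrac1{10}G_2N^{3/2}I_{3/2},\\
\mu&=E/N+\tfrac12G_1NI_1+\tfrac35G_2N^{3/2}I_{3/2}.
\end{aligned} \tag{6}
$$

## III. SOLUTION FOR COMPLEX TRAP STRENGTH

Let $\mathcal C=\mathbb C\setminus(-\infty,0]$ and $\theta=\arg K$. All powers and logarithms are principal.

**Theorem 1.** *Fix any $N>0$ and $G_1\le0\le G_2$. As functions of $K$, the quantities $E$, $\mu$, $\ell^2$ and $n(m)$, for each $0<m<1$, extend holomorphically to $\mathcal C$. The last two have no zeros, and for $0\le\theta<\pi$,*

$$
0\le\arg n(m)\le\tfrac37\theta,\qquad-\tfrac67\theta\le\arg\ell^2\le0. \tag{7}
$$

*There is a positive measure $\sigma$ on $(0,\infty)$ such that*

$$
E(K)=E(0)+\int\ln\Big(1+\frac K\lambda\Big)d\sigma(\lambda),\qquad
\frac N2\ell^2(K)=\int\frac{d\sigma(\lambda)}{K+\lambda}, \tag{8}
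$$

*where $E(0)$ is the infimum of (2) without the trap.*

The second theorem allows all parameters to vary.

**Theorem 2.** *The same quantities are jointly holomorphic when $K$, $N$, $-G_1$ and $G_2$ are nonzero and have arguments in $(-\pi/90,\pi/90)$. There $n(m)$ and $\ell^2$ have no zeros, $|\arg n(m)|\le\pi/5$ and $|\arg\ell^2|\le2\pi/5$.*

We first prove the angular bounds on a finite grid, with constants independent of its spacing, and then remove the grid.

### The grid problem

Let $h=1/J$. For a vector $z=(z_1,\dots,z_{J-1})$, set $z_0=z_J=0$ and

$$
(Dz)_j=h^{-2}(2z_j-z_{j+1}-z_{j-1}).
$$

The matrix $D$ is positive definite. Its inverse has the positive entries $H_{jk}=h\Gamma(jh,kh)$. The discrete versions of (4) and (5) are

$$
W_h=h\sum_{j,k}\frac{H_{jk}}{z_jz_k},\qquad
F_h=h\sum_j\Big[\tfrac12z_j(Dz)_j-az_j+\tfrac23bz_j^{3/2}\Big]+\frac\kappa2W_h .
$$

For physical parameters, $F_h$ has a positive definite Hessian on the positive orthant and diverges at its boundary and at infinity. It therefore has exactly one positive critical point, its minimizer. The critical point equation is

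$$
(Dz)_j=a-bz_j^{1/2}+\frac\kappa{z_j^2}\sum_k\frac{H_{jk}}{z_k}. \tag{9}
$$

We study (9) in two cases, each with an open sector $S$.

* **Case A.** Here $a,b\ge0$ and $0<\theta<\pi$. We take $S=\{0<\arg z<\varphi\}$ with $\varphi=3\theta/7$.
* **Case B.** Here $|\theta|<\pi/36$, and each of $a,b$ is zero or has argument in $(-\pi/36,\pi/36)$. We take $S=\{|\arg z|<\varphi\}$ with $\varphi=\pi/5$.

We use the convention $\arg0=0$.

**Proposition.** *In either case, Eq. (9) has exactly one solution with every $z_j\in S$. Its Jacobian is invertible at that solution.*

In the first three steps of the proof, $z$ is any solution whose components are nonzero and lie in the closed sector $\overline S$. Write

$$
z_j=r_je^{i\alpha_j},\qquad g_j=|\kappa|\sum_k\frac{H_{jk}}{r_k},\qquad g_0=g_J=0 .
$$

Since $(Dg)_j=|\kappa|/r_j>0$, the sequence $g$ is concave. This is the property of the trap on which the proof rests. Multiplying (9) by $e^{-i\alpha_j}$ gives

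$$
e^{-i\alpha_j}(Dz)_j=ae^{-i\alpha_j}-br_j^{1/2}e^{-i\alpha_j/2}
+\frac{|\kappa|}{r_j^2}\sum_k\frac{H_{jk}}{r_k}e^{-i(3\alpha_j+\alpha_k-\theta)}. \tag{10}
$$

**Step 1: a bound on the LHY term.** We claim that at every node

$$
|b|\,r_j^{1/2}\le\frac54\Big(|a|+\frac{g_j}{r_j^2}\Big). \tag{11}
$$

This is trivial for $b=0$, so suppose $b\neq0$. Put $c_j=\cos(\alpha_j/2-\arg b)$. We first check that $c_j>0$ and

$$
\cos(\alpha_j-\arg a)\le\tfrac54c_j,\qquad\cos(3\alpha_j+\alpha_k-\theta)\le\tfrac54c_j. \tag{12}
$$

In Case B, and in Case A when $\alpha_j\le2\pi/5$, we have $c_j\ge\cos(\pi/5)>4/5$. Then (12) is immediate. In Case A with $\alpha_j>2\pi/5$, we have $\alpha_j<\pi/2$ and

$$
\alpha_j/2<3\alpha_j-\pi<3\alpha_j+\alpha_k-\theta\le5\theta/7<\pi .
$$

Both cosines in (12) are then smaller than $c_j$, and $c_j>0$.

The real part of the left side of (10) is at least $(Dr)_j$. This is the discrete form of Kato's inequality, and it follows from $\operatorname{Re}(e^{-i\alpha_j}z_{j\pm1})\le r_{j\pm1}$. Using (12), we obtain

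$$
(Dr)_j\le\frac{c_j}{r_j^2}\Big[\tfrac54g_j-P(r_j)\Big],\qquad P(r)=|b|r^{5/2}-\tfrac54|a|r^2. \tag{13}
$$

Let $r_*=(5|a|/4|b|)^2$. The function $P$ is nonpositive on $[0,r_*]$, and it is increasing and convex on $[r_*,\infty)$. Its inverse $Q:[0,\infty)\to[r_*,\infty)$ is therefore increasing and concave. Hence $U_j=Q(5g_j/4)$, for $0\le j\le J$, is a nonnegative concave sequence.

Suppose that $r-U$ has a positive maximum. It occurs at an interior node $j$, and concavity of $U$ gives $(Dr)_j\ge0$ there. But $r_j>U_j$ implies $P(r_j)>5g_j/4$, so (13) gives $(Dr)_j<0$. This contradiction shows that $r\le U$. Thus $P(r_j)\le5g_j/4$, which is (11).

**Step 2: no component reaches the edges of the sector.** Suppose that $\alpha_j=\varphi$. The numbers $e^{-i\varphi}z_{j\pm1}$ have nonpositive imaginary parts. The left side of (10) therefore has nonnegative imaginary part.

In Case A,

$$
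\frac{2\theta}7\le3\varphi+\alpha_k-\theta\le\frac{5\theta}7<\pi-\frac{2\theta}7,
\qquad\sin\varphi\ge\sin\frac{2\theta}7 .
$$

By (11), the imaginary part of the right side of (10) is at most

$$
\Big(a+\frac{g_j}{r_j^2}\Big)\Big[\frac54\sin\frac{3\theta}{14}-\sin\frac{2\theta}7\Big]. \tag{14}
$$

The ratio $\sin4t/\sin3t$ decreases on $(0,\pi/14]$, because $u\cot u$ decreases on $(0,\pi)$. Its value at $t=\pi/14$ is

$$
\cot(3\pi/14)=1.2539\ldots>5/4 .
$$

Taking $t=\theta/14$ shows that (14) is negative for every $0<\theta<\pi$, a contradiction.

In Case B, the angles $\varphi-\arg a$ and $3\varphi+\alpha_k-\theta$ lie between $31^\circ$ and $149^\circ$. Also $|\varphi/2-\arg b|\le23^\circ$. The bracket in (14) is replaced by $\tfrac54\sin23^\circ-\sin31^\circ<0.49-0.51<0$, and $a$ by $|a|$. This gives the same contradiction. Complex conjugation excludes the lower edge in Case B.

It remains to exclude $\alpha_j=0$ in Case A. At such a node $\operatorname{Im}(Dz)_j\le0$. The first two terms on the right of (10) are real, and the last has positive imaginary part because $0<\theta-\alpha_k<\pi$. This is again impossible.

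**Step 3: no component escapes to zero or infinity.** Let $R=\max r_j$ and $\rho=\min r_j$. Constants in this step may depend on $h$, $\kappa$ and upper bounds for $|a|,|b|$.

Multiply (9) by $\bar z_j$, sum, and take real parts. The term containing $b$ is nonpositive, and $D$ is positive definite. Hence $R^2\le C(R+\rho^{-2})$, which gives $R\le C(1+\rho^{-1})$.

At a node with $r_j=\rho$, the bound $|\alpha_k|\le\varphi<\pi/2$ shows that the last term of (9) has modulus at least $|\kappa|H_{jj}\rho^{-3}\cos\varphi$. The other terms are bounded by $C(1+R)$. Thus $\rho^{-3}\le C(1+\rho^{-1})$. We conclude that

$$
0<C_-\le r_j\le C_+<\infty. \tag{15}
$$

**Step 4: counting the solutions.** We use the several-variable argument principle [14]. Suppose a map into $\mathbb C^d$ is holomorphic near the closure of a bounded open set in $\mathbb C^d$ and has no zero on the boundary. Then it has finitely many zeros inside, and its Brouwer degree is the sum of their multiplicities. Each multiplicity is a positive integer, equal to one exactly when the Jacobian is invertible. The degree is unchanged by a deformation with no boundary zeros.

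Replace $(a,b)$ by $(ta,tb)$, with $0\le t\le1$. Steps 2 and 3 hold throughout this deformation. All solutions in $S^{J-1}$ lie in the set

$$
\{z:\ z_j\in S,\ C_-/2<|z_j|<2C_+\text{ for all }j\},
$$

and none lies on its boundary. It suffices to count them at $t=0$.

Put $z=e^{i\theta/4}v$. Then $v$ solves (9) with $a=b=0$ and with $|\kappa|$ in place of $\kappa$. In both cases $|\arg v_j|<\pi/4$.

Suppose $A=\max_j|\arg v_j|>0$. After conjugation if needed, $\arg v_j=A$ at some node. There the left side of (10), written for $v$, has nonnegative imaginary part. The right side has negative imaginary part, since

$$
0<2A\le3A+\arg v_k\le4A<\pi .
$$

Hence $v$ is positive, and it must be the unique, nondegenerate minimizer of the corresponding $F_h$. Conversely, that minimizer gives a solution in $S^{J-1}$, because $e^{i\theta/4}\in S$. The degree is therefore one for every $t$, which proves the Proposition. ∎

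By the implicit function theorem and uniqueness, the solution depends holomorphically on $K$ in Case A and on all parameters in Case B. Where the cases overlap, the first sector is contained in the second, so the solutions agree. Case A, its complex conjugate and Case B thus define a single holomorphic solution on $\mathcal C$. For $K>0$ it is the minimizer of $F_h$.

### Removing the grid

**Lemma.** *For physical parameters, the piecewise linear interpolants of the minimizers of $F_h$ converge uniformly to $n$ as $h\to0$, and $W_h\to\ell^2$.*

*Proof.* Sample $w=n+\varepsilon m(1-m)$ on the grid. By Cauchy–Schwarz, the gradient term of the sample does not exceed that of $w$. The other terms converge as Riemann sums. For $W_h$ this follows from dominated convergence, since

$$
\frac{\Gamma(m,m')}{w(m)w(m')}\le\frac{\varepsilon^{-2}}{\max(m,m')\,[1-\min(m,m')]}.
$$

The right side is integrable. Up to a factor $9/4$, it also dominates the step functions obtained by centering a cell at each interior node. Letting $h\to0$ and then $\varepsilon\to0$ gives $\limsup\min F_h\le F[n]$.

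The interpolated minimizers are consequently bounded in $H_0^1$. Every subsequence has a further subsequence converging weakly in $H_0^1$, and uniformly, to some $u\ge0$. The terms containing $a$ and $b$ converge. The gradient term is lower semicontinuous, as is the trap term by Fatou's lemma. Hence $F[u]\le F[n]$, and uniqueness gives $u=n$. Since the total energy converges, each of the two lower semicontinuous terms must converge. ∎

*Proof of Theorems 1 and 2.* Consider the four quantities

$$
z_{\lfloor mJ\rfloor},\qquad W_h,\qquad h\sum_jz_j,\qquad h\sum_jz_j^{3/2}. \tag{16}
$$

Each is a sum of terms in a common sector of opening less than $\pi$. In Case A their arguments lie, respectively, in

$$
(0,3\theta/7),\qquad(-6\theta/7,0),\qquad(0,3\theta/7),\qquad(0,9\theta/14).
$$

In Case B the absolute arguments are below $\pi/5$, $2\pi/5$, $\pi/5$ and $3\pi/10$. Their logarithms are therefore holomorphic, with imaginary parts bounded independently of $h$.

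By the Lemma, these logarithms converge for physical parameters to the logarithms of $n(m)$, $\ell^2$, $I_1$ and $I_{3/2}$. A family of holomorphic functions with bounded imaginary parts and bounded values at one point is locally bounded, by the Borel–Carathéodory inequality. Vitali's theorem now gives locally uniform convergence on $\mathcal C$.

The same argument applies on the domain of Theorem 2, which is mapped into Case B by the definitions in (5). The angular bounds pass to the limit, and (6) supplies the extensions of $E$ and $\mu$.

To obtain (8), we use the characterization of Stieltjes functions [15]. A function that is holomorphic on $\mathcal C$, positive on $(0,\infty)$ and has nonpositive imaginary part in the upper half-plane has the form

$$
c+\int_{[0,\infty)}\frac{d\sigma(\lambda)}{K+\lambda},\qquad c\ge0,\quad\sigma\ge0 .
$$

By (7), this applies to $N\ell^2/2$.

The variational principle gives $E(K')\le E(K)+(K'-K)N\ell^2(K)/2$ for all $K,K'>0$. Hence $E'=N\ell^2/2$. A Gaussian trial state gives $E\le C\sqrt K$ at large $K$, so $c=0$. Finally, $E(K)$ decreases to the finite value $E(0)$ as $K\to0$. This excludes an atom of $\sigma$ at zero, and integration yields (8). ∎

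## IV. DROPLET TO SOLITON TRANSITION

We first consider the energy. Equation (8) has the form of a Lee–Yang free energy whose zeros are distributed over the negative axis. For every $p\ge1$ and $K>0$,

$$
(-1)^{p-1}\frac{d^pE}{dK^p}=(p-1)!\int\frac{d\sigma(\lambda)}{(K+\lambda)^p}>0. \tag{17}
$$

No derivative has a jump, a divergence or an interior extremum. Moreover,

$$
\frac{dE}{d\ln K}=\int\frac K{K+\lambda}\,d\sigma(\lambda)
$$

is strictly increasing. The exact energy therefore has no inflection on either a linear or a logarithmic $K$ axis, and cannot flatten between two steeper regions. Together with uniqueness, this shows that the plateau and coexistence described in Ref. [5] are not properties of the ground state of Eq. (1).

Next we examine the width of the crossover. Let $f$ be either the peak density $n_0$ or the inverse size $1/\ell$, and define the response exponent $s=d\ln f/d\ln K$.

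By (7), $\operatorname{Im}\ln f$ is a harmonic function between $0$ and $3\pi/7$ in the upper half-plane, and it vanishes on the positive axis. It is thus the Poisson integral of boundary values $\pi\eta(\lambda)$ at $K=-\lambda$, with $0\le\eta\le3/7$. Differentiating the corresponding representation of $\ln f$ gives

$$
s(K)=\int_0^\infty\frac{K\eta(\lambda)\,d\lambda}{(K+\lambda)^2}
=\int_{-\infty}^\infty\frac{\eta(e^u)\,du}{4\cosh^2[(\ln K-u)/2]}. \tag{18}
$$

The function $\eta$ is not zero almost everywhere. Indeed, $\ell\to0$ as $K\to\infty$ by (8), and $4\ell n_0\ge3N/4$ by Chebyshev's inequality.

The kernel in (18) has unit integral, and its logarithmic derivative has modulus below one. It follows that

$$
0<s\le\frac37,\qquad\Big|\frac{d\ln s}{d\ln K}\Big|\le1. \tag{19}
$$

Thus the peak density always rises and the cloud always contracts as the trap tightens. A tenfold change of $s$ requires at least a tenfold change of $K$. A tenfold contraction requires $K$ to grow by at least $10^{7/3}\approx215$. The broad crossover seen in Ref. [5] is therefore unavoidable at every atom number and coupling.

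The domain $\mathcal C$ in Theorem 1 is optimal. For the ideal gas, $E=N\sqrt K/2$ and $d\sigma=N\,d\lambda/(4\pi\sqrt\lambda)$, so the whole cut is needed. Singularities are also present for every other choice of couplings. Equation (19) gives $\ell^2(K)\ge\ell^2(1)K^{-6/7}$ for $K\ge1$. By (8), $\sigma$ then has infinite mass and hence unbounded support.

We now turn to limits, where a phase transition could otherwise emerge.

**Corollary.** *Take any sequence of atom numbers $N_i>0$, couplings $G_{1,i}\le0\le G_{2,i}$ and trap scales $K_i>0$.*

*(i) For $f=n_0$ or $1/\ell$, every subsequence of $f_i(kK_i)/f_i(K_i)$ has a further subsequence converging locally uniformly for $k\in\mathcal C$. The limit is holomorphic and has no zeros.*

*(ii) Suppose $e_i(k)=c_iE_i(kK_i)+d_i$, with $c_i>0$ and $d_i$ real, converges to a finite limit for every $k>0$. Then that limit extends holomorphically to $\mathcal C$, and all derivatives converge.*

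*Proof.* The logarithms of the ratios in (i) vanish at $k=1$ and have imaginary parts bounded by $3\pi/7$. They are locally bounded, so Montel's theorem applies.

For (ii), we have $e_i'(k)=e_i'(1)\,\ell_i^2(kK_i)/\ell_i^2(K_i)$. Concavity gives $0<e_i'(1)\le2[e_i(1)-e_i(1/2)]$, which is bounded. Hence the $e_i$ are locally bounded on $\mathcal C$, and Vitali's theorem applies. ∎

With Theorem 2, the proof of (i) also works when $K$, $N$, $G_1$ and $G_2$ are rescaled simultaneously. The normalized peak density and size cannot develop a singular boundary in any direction within the region $G_1<0<G_2$.

As an example, fix $G_1<0<G_2$ and let $N\to\infty$ with $k=KN^2$ fixed. In terms of the physical density $\nu=Nn$, Eq. (5) becomes

$$
\frac EN=\min_\nu\bigg\{\int_0^1\Big[\frac{\nu'^2}{8N^2}+\frac{G_1}2\nu+\frac{2G_2}5\nu^{3/2}\Big]dm+\frac k2W[\nu]\bigg\}. \tag{20}
$$

This decreases with $N$ and is bounded below by the bulk energy per atom $G_1\nu_s/6$, where $\nu_s=(5G_1/6G_2)^2$ is the flat-top density. It therefore has a finite limit $e(k)$.

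Jensen's inequality gives $W[\nu]\ge C\big(\int\nu^{3/2}dm\big)^{-4/3}$ with $C>0$. Hence $e(k)\to\infty$ as $k\to\infty$, and the limit is not constant. By the Corollary, it is holomorphic on $\mathcal C$. A macroscopic droplet is thus compressed on the scale $K\sim N^{-2}$ without passing through any critical point.

## V. CONCLUSION

We have proved that the trap-driven change of the Q1D droplet is a crossover in the sense of Yang and Lee. All singularities in the trap strength lie on the negative half-axis, and the angular bounds (7) are independent of the atom number and couplings. Transitions of every order are excluded both for finite systems and in their scaling limits. The representation (8) fixes the sign of every energy derivative, while (19) bounds the sharpness of the crossover in terms of measurable quantities.

These results concern Eq. (1), in which the transverse profile is frozen. They do not contradict the bistability found when that profile can change [4]. We do not claim that the constant $3/7$ is optimal. It remains open whether the whole cut plane is also free of singularities for the strictly one-dimensional quadratic-cubic model [6], where the repulsive term has a lower power and the estimate in Step 2 no longer suffices.

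## References

[1] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[2] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[3] I. Ferrier-Barbut *et al.*, Phys. Rev. Lett. **116**, 215301 (2016); C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[4] P. Cheiney *et al.*, Phys. Rev. Lett. **120**, 135301 (2018).

[5] A. Debnath, A. Khan and S. Basu, *Dropleton-Soliton Crossover mediated via Trap Modulation*, arXiv:2111.12932.

[6] D. A. Zezyulin, arXiv:2302.07707; X. Du, Y. Fei, X.-L. Chen and Y. Zhang, arXiv:2309.05245.

[7] M. Schubert, T. Bland, M. J. Mark, F. Ferlaino and S. Reimann, arXiv:2601.22955.

[8] W. Huang, Y. Liu and X. Ruan, arXiv:2604.04460.

[9] D. Garrisi and V. Georgiev, arXiv:1605.09095; F. Genoud, B. A. Malomed and R. M. Weishäupl, arXiv:1409.6511.

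[10] D. Li and Q. Wang, arXiv:2410.14300.

[11] J. J. Loeffel, A. Martin, B. Simon and A. S. Wightman, Phys. Lett. B **30**, 656 (1969); B. Simon, Ann. Phys. (N.Y.) **58**, 76 (1970).

[12] E. Parzen, J. Am. Stat. Assoc. **74**, 105 (1979).

[13] D. Matthes and H. Osberger, arXiv:1301.0747; Y. Jiang, X. Zeng and H.-S. Zhou, arXiv:2611.20376.

[14] P. H. Rabinowitz, Israel J. Math. **16**, 46 (1973); N. G. Lloyd, *Degree Theory* (Cambridge University Press, 1978).

[15] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, 2012), Chap. 7.
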